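\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\theenumi{\roman{enumi}}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

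\title{Quantitative stability of multivariate $d$-matching polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-matching polynomial of a graph $G$ is the mean of the matching polynomials of its $d$-sheeted coverings. A theorem of Amini states that its multivariate version has no zeros in a product of upper half-planes. We determine its value there up to a factor bounded independently of $d$: it is the $d$th power of a determinant on the universal covering tree. The error depends only on the cycle rank of $G$ and the distance to the real axis, and our bound on it is optimal up to an absolute constant. Consequently the number of zeros in any half-line is given by the density of states of the tree with error $O(\log d)$. We also show that every connected graph with loops has one-sided Ramanujan coverings of all degrees, as conjectured by Hall, Puder and Sawin.
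\end{abstract}

\section{Introduction}
By the Heilmann--Lieb theorem \cite{HL}, the multivariate matching polynomial of a graph is \emph{stable}: it has no zero with all variables in the open upper half-plane $\HH$. Hall, Puder and Sawin \cite{HPS} averaged the matching polynomial over the $d$-sheeted coverings of a graph $G$ and used the resulting \emph{$d$-matching polynomial} $\mu_{d,G}$ to produce Ramanujan coverings. For loopless $G$ they showed that its zeros are real and bounded by the spectral radius of the universal covering tree $T$. The main theorem of Amini \cite{Am} states that the multivariate $d$-matching polynomial is stable, also when $G$ has loops.

Stability says that $\log\mu_{d,G}$ exists on a product of half-planes. In this note we compute it. Let $\nu_G$ be the density of states of $T$ and let $r$ be the cycle rank of $G$. The univariate case of Theorem \ref{thm:main} is the inequality
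\begin{equation}\label{eq:intro}
\left|\log\mu_{d,G}(z)-d\int\log(z-\lambda)\,\dd\nu_G(\lambda)\right|\le 2r\log\left(1+\frac{4}{(\im z)^2}\right),
\end{equation}
valid for every multigraph $G$, every $d\ge1$ and every $z\in\HH$. The right-hand side involves neither $d$ nor the number of vertices, and it is optimal up to an absolute constant (Example \ref{ex:sharp}). Theorem \ref{thm:main} has one variable for each vertex of $G$, and Theorem \ref{thm:full} treats all the variables of Amini's polynomial. In Theorem \ref{thm:zeros} we use \eqref{eq:intro} to locate the zeros of $\mu_{d,G}$. Finally, the question about loops in \cite{HPS} has a second part besides real-rootedness, namely the existence of one-sided Ramanujan coverings. We settle it in Theorem \ref{thm:loops} by a short independent argument.

The closest earlier results concern the Bethe approximation. At purely imaginary arguments, $|\mu_{d,G}|^{1/d}$ is the degree-$d$ Bethe partition function of the monomer-dimer model. Vontobel \cite{Vo} identified the limit of such averages for nonnegative weights, and Mori and Tanaka \cite{MT} found the next term as $d\to\infty$ in nonsingular cases. Huang \cite{Hu} treats certain complex weights under an additional hypothesis. Weak convergence of the zeros of matching polynomials along locally convergent graph sequences is proved in \cite{ACFK}. We know of no earlier estimate that is uniform in $d$ on the whole domain of stability.

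Our proof removes one edge at a time, in the spirit of the inductions of Gurvits \cite{Gu} and Anari and Oveis Gharan \cite{AO} for stable polynomials with nonnegative coefficients. For each edge we follow a curve of complex edge weights. This is an instance of the method of characteristics, familiar from local laws for random matrices (see e.g.\ \cite{HuL}). The error along the curve is controlled by the Schwarz--Pick lemma.

\section{Preliminaries}
\subsection{Graph coverings and the universal cover}
Throughout, $G$ is a finite multigraph on $[n]$, possibly disconnected and possibly with loops. We orient each edge and write $e=uv$ if $e$ has tail $u$ and head $v$. The \emph{cycle rank} $r$ is the number of edges outside a maximal forest.

A choice of permutations $\sigma_e\in S_d$ determines a \emph{$d$-covering} $H$ of $G$. Its vertex set is $[n]\times[d]$, and for all $e=uv$ and $k\in[d]$ it has an edge from $(u,k)$ to $(v,\sigma_e(k))$. Matchings contain no loops, and parallel edges are regarded as distinct. In the variables $\bx=(x_{vk})$ put
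\[
\mu_H(\bx)\coloneqq\sum_{M\text{ matching}}(-1)^{|M|}\prod_{(v,k)\notin V(M)}x_{vk},\qquad \mu_{d,G}(\bx)\coloneqq\mathbb{E}\,\mu_H(\bx),
\]
where the $\sigma_e$ are independent and uniform. We identify $\bz\in\CC^n$ with the point $x_{vk}=z_v$, and $z\in\CC$ with the point $x_{vk}=z$. Let $\one_v$ be the indicator vector of the fiber over $v$, let $\partial_v\coloneqq\sum_k\partial/\partial x_{vk}$, and let $(d)_m\coloneqq d(d-1)\cdots(d-m+1)$. The next lemma is a multivariate form of the coefficient formula in \cite[Section 2.2]{HPS}.

\begin{lemma}\label{lem:formula}
We have
\[
\mu_{d,G}(\bx)=\prod_{e=uv}\left(\sum_{m=0}^d\frac{(-\partial_u\partial_v)^m}{m!\,(d)_m}\right)\prod_{v,k}x_{vk}.
\]
\end{lemma}
\begin{proof}
A matching of $H$ amounts to sets $S_e$ and $S_e'$ in the fibers over the tail and head of each edge $e$, all pairwise disjoint, such that $\sigma_e$ maps $S_e$ onto $S_e'$. This also holds when $e$ is a loop. For given disjoint sets with $|S_e|=|S_e'|=m_e$, the condition on $\sigma$ has probability $\prod_e\binom{d}{m_e}^{-1}$. On multiaffine polynomials, $\partial_v^m/m!$ is the sum of $\prod_{k\in S}\partial/\partial x_{vk}$ over the $m$-subsets $S$ of $[d]$. Since $m!^2\binom dm=m!\,(d)_m$, the formula follows.
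\end{proof}

Let $T$ be the disjoint union of the universal covering trees of the components of $G$. Let $A_T$ be its adjacency operator on $\ell^2(T)$, and put $\rho(G)\coloneqq\|A_T\|$. For a bounded operator $M$ commuting with the deck transformations, set $\tr M\coloneqq\sum_{v\in[n]}M(\tilde v,\tilde v)$, where $\tilde v$ is any lift of $v$. This is a trace on the algebra of such operators. If $\im M\coloneqq(M-M^*)/2i$ is bounded below by a positive constant, then the spectrum of $M$ lies in $\HH$. The principal logarithm $\log M$ is then defined, and the trace property gives
\begin{equation}\label{eq:dlog}
\dd(\tr\log M)=\tr(M^{-1}\dd M).
\end{equation}
For $\bz\in\HH^n$ let $Z$ be the diagonal operator with entry $z_v$ at every lift of $v$, and define
\[
\phi_G(\bz)\coloneqq\tr\log(Z-A_T).
\]
The \emph{density of states} $\nu_G$ is the measure of total mass $n$ with $\int g\,\dd\nu_G=\tr g(A_T)$. Thus $\phi_G(z)=\int\log(z-\lambda)\,\dd\nu_G(\lambda)$. Up to a sign convention, $\exp\phi_G(z)$ is the Floquet function of \cite{BBGSS}.

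Once $\mu_{d,G}$ is known to be stable, $\log\mu_{d,G}$ denotes the continuous branch on $\HH^{nd}$ for which $\log\mu_{d,G}(\bx)-\sum\log x_{vk}\to0$ as $\min\im x_{vk}\to\infty$. Applying \eqref{eq:dlog} to $Z-cA_T$ for $0\le c\le1$ shows likewise that $\phi_G(\bz)-\sum\log z_v\to0$ as $\min\im z_v\to\infty$. If $F$ is a forest, then each $d$-covering consists of $d$ copies of $F$, and the matching polynomial of $F$ is $\det(Z-A_F)$. Hence
\begin{equation}\label{eq:forest}
\log\mu_{d,F}(\bz)=d\,\phi_F(\bz).
\end{equation}

\subsection{Stable polynomials and Pick functions}
A polynomial in $k$ variables is \emph{stable} if it has no zero in $\HH^k$. We do not count the zero polynomial as stable. See \cite{Wag} for background and for the following classical theorem.

\begin{theorem}[Grace--Walsh--Szeg\H{o}]\label{thm:gws}
If $f$ is symmetric and multiaffine and $s_1,\dots,s_d\in\HH$, then $f(s_1,\dots,s_d)=f(s,\dots,s)$ for some $s\in\HH$.
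\end{theorem}

A \emph{Pick function} is a holomorphic function on $\HH^k$ with nonnegative imaginary part. If $f$ is stable, then factoring it in the $j$th variable shows that $-\partial_jf/f$ is a Pick function. For a Pick function $\psi$ of one variable, the Schwarz--Pick lemma states that
\begin{equation}\label{eq:pick}
|\psi(\xi)-\psi(\zeta)|^2\le|\xi-\zeta|^2\,\frac{\im\psi(\xi)\,\im\psi(\zeta)}{\im\xi\,\im\zeta},\qquad|\psi'(\xi)|\le\frac{\im\psi(\xi)}{\im\xi}.
\end{equation}
Subscripts on functions will denote partial derivatives.

\begin{lemma}\label{lem:pick}
Let $g(\xi,\zeta)$ be a symmetric stable polynomial and let $w,\kappa>0$. Put $\ell=\log g$ and $D=\partial_\xi-\partial_\zeta$. At the point $(\xi_0,\zeta_0)=(w+i\kappa,-w+i\kappa)$ we have
\[
|D\ell|\le\frac{wm}{\kappa},\qquad|D^2\ell|\le\frac m\kappa,\qquad\text{where } m=-\im(\ell_\xi+\ell_\zeta).
\]
\end{lemma}
\begin{proof}
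The automorphism $z\mapsto-|\xi_0|^2/z$ of $\HH$ interchanges $\xi_0$ and $\zeta_0$. By the symmetry of $g$, the Pick function $z\mapsto-\ell_\xi(z,-|\xi_0|^2/z)$ takes the value $-\ell_\xi(\xi_0,\zeta_0)$ at $\xi_0$ and the value $-\ell_\zeta(\xi_0,\zeta_0)$ at $\zeta_0$. So \eqref{eq:pick} gives $|D\ell|\le(2w/\kappa)\sqrt{\im\ell_\xi\,\im\ell_\zeta}\le wm/\kappa$.

The Pick function $z\mapsto-\ell_\xi(w+z,-w-\kappa^2/z)$ has derivative $-D\ell_\xi(\xi_0,\zeta_0)$ at $z=i\kappa$. Hence $|D\ell_\xi|\le-\im\ell_\xi/\kappa$. The same holds for $\ell_\zeta$, and adding the two bounds gives the second inequality.
\end{proof}

\section{Stable contractions of bivariate polynomials}
We will encode a weighted edge by a complex $2\times2$ matrix. For such matrices write
\[
q=\begin{pmatrix}q_{00}&q_{01}\\q_{10}&q_{11}\end{pmatrix},\qquad q^\#\coloneqq\begin{pmatrix}q_{11}&-q_{10}\\-q_{01}&q_{00}\end{pmatrix},\qquad\langle q,N\rangle\coloneqq\sum_{j,k}q_{jk}N_{jk}.
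\]
Then $\langle q^\#,N\rangle=\langle q,N^\#\rangle$, $\langle q^\#,N^\#\rangle=\langle q,N\rangle$ and $\langle q^\#,q\rangle=2\det q$. We call a matrix $N$ \emph{stable} if the polynomial $N(s,t)\coloneqq\sum N_{jk}s^jt^k$ is stable. Define
\[
q(s,t,\tau)\coloneqq\begin{pmatrix}1&t\\s&st-\tau\end{pmatrix},\qquad h(q)\coloneqq-\tfrac12\langle q^\#,\bar q\rangle-|\det q|.
\]
The function $h$ is real, and
\[
h\big(\lambda\,q(s,t,w^2)\big)=2|\lambda|^2\big(\im s\,\im t-(\im w)^2\big).
\]
If $q_{00}=0$ then $h(q)\le0$. Therefore the set $\{h>0\}$ has two connected components, one of which is
\[
\DD\coloneqq\{\lambda\,q(s,t,\tau):\lambda\in\CC^*,\ (s,t,\tau)\in\Omega\},
\]
where
\[
\Omega\coloneqq\{(s,t,w^2):s,t\in\HH,\ (\im w)^2<\im s\,\im t\}.
\]
The domain $\Omega$ retracts onto $\HH^2\times\{0\}$, so it is simply connected.

The group $\GG\coloneqq\CC^*\times\mathrm{SL}_2(\RR)^2$ acts by $q\mapsto\lambda g_1qg_2^T$ and dually by $N\mapsto\lambda^{-1}g_1^{-T}Ng_2^{-1}$. It preserves $\langle q,N\rangle$ and multiplies both $h(q)$ and $|\det q|$ by $|\lambda|^2$. Since $\GG$ is connected, it preserves $\DD$. It also preserves stability, because $N$ is stable exactly when $\langle q,N\rangle\ne0$ for all $q\in\DD$ of rank one. For $q\in\DD$ and $\langle q,N\rangle=1$, the quantities
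\[
\theta(q)\coloneqq\frac{2|\det q|}{h(q)+2|\det q|},\qquad\chi(q,N)\coloneqq\frac{|\det q|+\re\big(\det q\,\langle\bar q,N\rangle\big)}{h(q)}
\]
and $|\det q\det N|$ are invariant under $\GG$.

\begin{lemma}\label{lem:normal}
Every $\GG$-orbit in $\DD$ contains a matrix
\[
q_\kappa\coloneqq\begin{pmatrix}1&i\kappa\\i\kappa&-1\end{pmatrix}=q(i\kappa,i\kappa,1-\kappa^2),\qquad0<\kappa\le1.
\]
\end{lemma}
\begin{proof}
Scale $q$ so that $\det q\le0$, and write $q=a+ib$ with $a,b$ real. Then $\langle a^\#,b\rangle=0$, $\det q=\det a-\det b$ and $h(q)=-2\det b$. Hence $\det a\le\det b<0$. After a positive scaling and a left multiplication by an element of $\mathrm{SL}_2(\RR)$, we may assume that $a=J\coloneqq\diag(1,-1)$. Now $bJ$ has trace zero and determinant $\kappa^2\in(0,1]$. So $gbJg^{-1}=\pm\kappa\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ for some $g\in\mathrm{SL}_2(\RR)$. The map $q\mapsto gq(Jg^{-1}J)$ fixes $a$ and sends $b$ to $\pm\kappa\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The sign is positive because the image of $q$ lies in $\DD$.
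\end{proof}

Suppose that $\langle q_\kappa,N\rangle=1$, and put $p\coloneqq-\im(N_{01}+N_{10})$. Since $h(q_\kappa)=2\kappa^2$, $\det q_\kappa=\kappa^2-1$ and $\re\langle\bar q_\kappa,N\rangle=1-2\kappa p$, we obtain
\begin{equation}\label{eq:normal}
\theta(q_\kappa)=1-\kappa^2,\qquad\chi(q_\kappa,N)=\frac{(1-\kappa^2)p}{\kappa},\qquad\re(N_{00}-N_{11})=1-\kappa p.
\end{equation}

\begin{lemma}\label{lem:pairing}
Let $q\in\DD$ and let $N$ be stable. Then $\langle q,N\rangle\neq0$. If $\langle q,N\rangle=1$, then $\chi(q,N)\ge0$.
\end{lemma}
\begin{proof}
We may assume $q=q_\kappa$. The polynomial $\xi N(\xi,-1/\xi)=N_{10}\xi^2+(N_{00}-N_{11})\xi-N_{01}$ is stable. By Theorem \ref{thm:gws}, so is
\[
N_{10}\xi_1\xi_2+\tfrac12(N_{00}-N_{11})(\xi_1+\xi_2)-N_{01}.
\]
Its value at $\xi_{1,2}=i(1\pm\sqrt{1-\kappa^2})/\kappa$ is $(i/\kappa)\langle q_\kappa,N\rangle$. This proves the first claim.

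For every $\xi\in\HH$ the matrix $\left(\begin{smallmatrix}1&\xi\\\xi&-1\end{smallmatrix}\right)$ lies in $\DD$, since $h=1+|\xi|^2-|1+\xi^2|>0$ there. If $\langle q_\kappa,N\rangle=1$, the first claim therefore gives $1+(\xi-i\kappa)(N_{01}+N_{10})\ne0$ for all $\xi\in\HH$. This forces $p\ge0$, and \eqref{eq:normal} gives $\chi\ge0$.
\end{proof}

Let $f(s,t)$ have degree at most $d$ in each variable. Its \emph{polarization} is the multiaffine polynomial $\tilde f$, symmetric in $s_1,\dots,s_d$ and in $t_1,\dots,t_d$, that specializes to $f$ on the diagonal. The \emph{contraction} $P_f(q)$ is obtained from $\tilde f$ by replacing, for each $l\in[d]$, the factor $s_l^jt_l^k$ of every monomial by $q_{jk}$. This is a form of the apolar pairing of Grace. It is homogeneous of degree $d$ in $q$.

If $f=(\alpha_0+\alpha_1s)^d(\beta_0+\beta_1t)^d$, then $P_f(q)=(\alpha^Tq\beta)^d$. These $f$ span the space of polynomials under consideration, so the following facts need only be checked for them, which is straightforward. First, $P\coloneqq P_f(q(s,t,\tau))$ satisfies
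\begin{equation}\label{eq:pde}
P=\sum_{m=0}^d\frac{(-\tau\partial_s\partial_t)^m}{m!\,(d)_m}f(s,t),\qquad\tau P_{\tau\tau}-dP_\tau=P_{st}.
\end{equation}
Second, for each element of $\GG$ the polynomial $q\mapsto P_f(\lambda g_1qg_2^T)$ is again a contraction.

The next proposition is the key estimate. It says that the logarithmic gradient of a stable contraction is close to having rank one.

\begin{proposition}\label{prop:key}
Let $f$ be stable of degree at most $d$ in each variable, and let $q\in\DD$. Then $P_f(q)\ne0$. The matrix $N\coloneqq\nabla P_f(q)/(dP_f(q))$ is stable, satisfies $\langle q,N\rangle=1$, and obeys
\begin{equation}\label{eq:key}
|\det q\,\det N|\le\frac1d\,\theta(q)\big(1+\chi(q,N)\big).
\end{equation}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:gws}, $\tilde f$ is stable. By Lemma \ref{lem:pairing}, making the replacement in one pair $(s_l,t_l)$ gives a stable polynomial in the remaining variables. After $d-1$ replacements we obtain, by symmetry, the polynomial with coefficient matrix $\nabla P_f(q)/d$. After $d$ replacements we obtain $P_f(q)$. So $P_f(q)\ne0$ and $N$ is stable. Euler's identity gives $\langle q,N\rangle=1$.

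Since $f(s,t)=P_f(q(s,t,0))$ and $\GG$ preserves $\DD$, the group $\GG$ permutes the contractions of stable polynomials. So in proving \eqref{eq:key} we may assume $q=q_\kappa$. The case $\kappa=1$ is trivial. Let $\kappa<1$, and put $w=\sqrt{1-\kappa^2}$.

Let $L\coloneqq\log P_f(q(s,t,\tau))$. Then
\[
L_s=d(N_{10}+tN_{11}),\qquad L_t=d(N_{01}+sN_{11}),\qquad L_\tau=-dN_{11}.
\]
Using $\langle q,N\rangle=1$, then \eqref{eq:pde}, and then the substitution $\tau=w^2$, we get
\begin{equation}\label{eq:detN}
d^2\det N=\tau L_\tau^2-dL_\tau-L_sL_t=L_{st}-\tau L_{\tau\tau}=L_{st}-\frac14\left(L_{ww}-\frac{L_w}{w}\right).
\end{equation}
We estimate the right-hand side at $s=t=i\kappa$ in terms of
\[
m\coloneqq-\im(L_s+L_t)=d(p-2\kappa\re N_{11}).
\]
For fixed real $w$, the polynomial $P_f(q(s,t,w^2))$ is stable in $(s,t)$. Applying \eqref{eq:pick} to $-L_s$ as a function of $t$, and to $-L_t$ as a function of $s$, gives $|L_{st}|\le m/(2\kappa)$.

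Next, the polynomial
\[
g(\xi,\zeta)\coloneqq P_f\Big(q\big(\tfrac{\xi+\zeta}2,\tfrac{\xi+\zeta}2,(\tfrac{\xi-\zeta}2)^2\big)\Big)
\]
is symmetric. It is stable because $(\im\xi+\im\zeta)^2>(\im\xi-\im\zeta)^2$ on $\HH^2$. In these coordinates $\partial_\xi-\partial_\zeta=\partial_w$ and $\partial_\xi+\partial_\zeta=\partial_s+\partial_t$. So Lemma \ref{lem:pick} gives $|L_w/w|\le m/\kappa$ and $|L_{ww}|\le m/\kappa$. Thus \eqref{eq:detN} yields $d^2|\det N|\le m/\kappa$, that is,
\begin{equation}\label{eq:half}
d\,|\det N|\le\frac p\kappa-2\re N_{11}.
\end{equation}

The map $q\mapsto-q^\#$ is the action of the element of $\GG$ with $\lambda=-1$ and $g_1=g_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It fixes $q_\kappa$ and replaces $N$ by $-N^\#$. Applying \eqref{eq:half} to the contraction $P_f(-q^\#)$ gives $d\,|\det N|\le p/\kappa+2\re N_{00}$. Averaging the two inequalities and using \eqref{eq:normal}, we find
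\[
d\,|\det N|\le\frac p\kappa+1-\kappa p=1+\chi(q_\kappa,N).
\]
Since $|\det q_\kappa|=\theta(q_\kappa)$, this is \eqref{eq:key}.
\end{proof}

\section{A comparison principle}
Let $W$ be holomorphic on $\Omega$. Extend it to a multivalued function on $\DD$ by $W(\lambda\,q(s,t,\tau))=\log\lambda+W(s,t,\tau)$. Its gradient $N=\nabla W$ is single-valued. At $q=q(s,t,\tau)$ it is determined by
\begin{equation}\label{eq:grad}
\langle q,N\rangle=1,\quad W_s=N_{10}+tN_{11},\quad W_t=N_{01}+sN_{11},\quad W_\tau=-N_{11}.
\end{equation}
We call $W$ a \emph{potential of order $d$} if, at every $q\in\DD$, the matrix $N$ is stable and satisfies \eqref{eq:key}. Since $\chi\ge0$, a potential of order $d$ is also a potential of every smaller order. By Proposition \ref{prop:key}, any branch of $\frac1d\log P_f$ with $f$ stable is a potential of order $d$.

\begin{proposition}\label{prop:compare}
Let $W^1,W^2$ be potentials of order $d$, and put $\Delta\coloneqq d(W^1-W^2)$. For all $s,t\in\HH$ there exist $s',t'$ with $\im s'\ge\im s$ and $\im t'\ge\im t$ such that
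\[
|\Delta(s,t,1)-\Delta(s',t',0)|\le2\log\left(1+\frac1{\im s\,\im t}\right).
\]
\end{proposition}
\begin{proof}
Regard $\Delta$ as a single-valued function on $\DD$, homogeneous of degree zero. Put $N^j\coloneqq\nabla W^j$ and $N\coloneqq(N^1+N^2)/2$. Let $q(y)$, for real $y\ge0$, be the maximal solution in $\DD$ of
\begin{equation}\label{eq:flow}
\dot q=-(\det q)\,N(q)^\#,\qquad q(0)=q(s,t,1).
\end{equation}
Since $\langle q,N\rangle=1$, we have $\frac{\dd}{\dd y}\det q=\langle q^\#,\dot q\rangle=-\det q$. Hence $|\det q|=e^{-y}$. Moreover
\begin{equation}\label{eq:hdot}
\frac{\dd}{\dd y}h(q)=-\re\langle\dot q^\#,\bar q\rangle+|\det q|=\chi(q,N)\,h(q).
\end{equation}
The number $\chi(q,N)$ is the mean of $\chi(q,N^1)$ and $\chi(q,N^2)$, so it is nonnegative by Lemma \ref{lem:pairing}. Thus $h(q(y))$ is nondecreasing.

We next show that the solution converges. The linear form $\langle\cdot,N^j(q)\rangle$ equals $1$ at $q$ and has no zero in $\DD$. So $\|N^j(q)\|\le1/\operatorname{dist}(q,\partial\DD)$ in the Euclidean norm. The function $h$ is locally Lipschitz, homogeneous of degree two and zero on $\partial\DD$. As $\operatorname{dist}(q,\partial\DD)\le\|q\|$, it follows that $h(q)\le C\|q\|\operatorname{dist}(q,\partial\DD)$ for an absolute constant $C$. Therefore
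\[
\|\dot q\|\le\frac{Ce^{-y}\|q\|}{h(q(0))}.
\]
So $q(y)$ is bounded and stays in a compact subset of $\DD$. It exists for all $y\ge0$ and converges to a point of $\DD$ with determinant zero, say $\lambda\,q(s',t',0)$.

Along the solution,
\[
\dot\Delta=d\,\langle\dot q,N^1-N^2\rangle=-d\,\det q\,(\det N^1-\det N^2).
\]
By \eqref{eq:key} for $N^1$ and $N^2$, and then by \eqref{eq:hdot},
\[
|\dot\Delta|\le2\,\theta(q)\big(1+\chi(q,N)\big)=-2\,\frac{\dd}{\dd y}\log\left(1+\frac{2|\det q|}{h(q)}\right).
\]
The ratio $2|\det q|/h(q)$ equals $1/(\im s\,\im t)$ at $y=0$ and tends to $0$. Integrating gives the stated inequality.

It remains to bound $\im s'$ and $\im t'$ from below. Fix $0<c_1<\im s$ and $0<c_2<\im t$. Put
\[
g_k=\begin{pmatrix}1&0\\ic_k&1\end{pmatrix},\qquad\hat q=g_1^{-1}qg_2^{-T},\qquad\hat N^j=g_1^TN^j(q)g_2.
\]
Passing from $q$ to $\hat q$ subtracts $ic_1$ and $ic_2$ from the first two coordinates of $q(\cdot,\cdot,\cdot)$, so $\hat q(0)\in\DD$. The polynomial $\hat N^j(\xi,\zeta)=N^j(\xi+ic_1,\zeta+ic_2)$ is stable, and $\langle\hat q,\hat N^j\rangle=1$. Since $\det g_k=1$, the curve $\hat q$ satisfies the differential equation in \eqref{eq:flow} with $(\hat N^1+\hat N^2)/2$ in place of $N$. By the computation \eqref{eq:hdot}, $h(\hat q)$ is nondecreasing as long as $\hat q\in\DD$. Hence $\hat q(y)$ never leaves $\DD$, and its limit lies in $\DD$. This means that $\im s'>c_1$ and $\im t'>c_2$. Now let $c_1\to\im s$ and $c_2\to\im t$.
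\end{proof}

\section{Quantitative stability of multivariate $d$-matching polynomials}
The result to be strengthened is the following.

\begin{theorem}[Amini {\cite[Theorem 3.7]{Am}}]\label{thm:amini}
The polynomial $\mu_{d,G}(\bx)$ is stable for every finite multigraph $G$ and every $d\ge1$.
\end{theorem}

\begin{remark}
We do not assume Theorem \ref{thm:amini}, and it is proved again in Lemma \ref{lem:finite}. The argument in the arXiv version of \cite{Am} needs a correction when $G$ has loops. The factor attached there to a loop is not multiaffine, and for $d=2$ it is $1+(1-x_1x_2)^2$, which is not stable.
\end{remark}

The next two lemmas show that the insertion of an edge is described by a potential, both for the $d$-matching polynomial and for the tree.

\begin{lemma}\label{lem:finite}
The polynomial $\mu_{d,G}$ is stable. For each edge $e=uv$ and each $\bx\in\HH^{nd}$ there is a potential $W$ of order $d$ such that, for all $s,t\in\HH$,
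\begin{align*}
d\,W(s,t,0)&=\log\mu_{d,G\setminus e}(\bx+s\one_u+t\one_v),\\
d\,W(s,t,1)&=\log\mu_{d,G}(\bx+s\one_u+t\one_v).
\end{align*}
\end{lemma}
\begin{proof}
We use induction on the number of edges, the edgeless case being clear. The polynomial $f(s,t)\coloneqq\mu_{d,G\setminus e}(\bx+s\one_u+t\one_v)$ is stable and has degree at most $d$ in each variable. By \eqref{eq:pde},
\[
P_f(q(s,t,\tau))=\mu^\tau(\bx+s\one_u+t\one_v),\qquad\text{where }\mu^\tau\coloneqq\sum_{m=0}^d\frac{(-\tau\partial_u\partial_v)^m}{m!\,(d)_m}\mu_{d,G\setminus e}.
\]
Every point of $\HH^{nd}$ has the form $\bx+s\one_u+t\one_v$ with $\bx\in\HH^{nd}$ and $s,t\in\HH$. So Proposition \ref{prop:key} shows that $\mu^\tau$ is stable for $0\le\tau\le1$. By Lemma \ref{lem:formula}, $\mu^1=\mu_{d,G}$.

Let $W$ be the branch of $\frac1d\log P_f$ on $\Omega$ with the required values at $\tau=0$. As $\min\im x_{vk}\to\infty$, we have $\mu^\tau(\bx)/\prod x_{vk}\to1$ uniformly in $\tau\in[0,1]$. Hence the normalized logarithm of $\mu^\tau$ is continuous in $\tau$, and $W$ has the required values at $\tau=1$ as well.
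\end{proof}

\begin{lemma}\label{lem:tree}
For each edge $e=uv$ and each $\bz\in\HH^n$ there is a function $W$ that is a potential of every order and satisfies, for all $s,t\in\HH$,
\[
W(s,t,0)=\phi_{G\setminus e}(\bz+s\one_u+t\one_v),\qquad W(s,t,1)=\phi_G(\bz+s\one_u+t\one_v).
\]
\end{lemma}
\begin{proof}
Let $A'$ be the adjacency operator of $T$ with all lifts of $e$ deleted. For $(s,t,w^2)\in\Omega$, the matrix $B\coloneqq\left(\begin{smallmatrix}s&-w\\-w&t\end{smallmatrix}\right)$ has positive definite imaginary part. For a lift $\tilde e$ of $e$, let $B_{\tilde e}$ act as $B$ on the tail and head of $\tilde e$ and as zero elsewhere. Put
\[
M\coloneqq Z-A'+\sum_{\tilde e}B_{\tilde e},\qquad W\coloneqq\tr\log M.
\]
This is defined because $\im M\ge\im Z$. Since $T$ has no cycles, conjugation by a diagonal matrix of signs changes $w$ into $-w$. So $W$ is a holomorphic function of $(s,t,\tau)\in\Omega$, where $\tau=w^2$. The value at $\tau=1$ is as claimed by the definition of $\phi_G$. The value at $\tau=0$ is as claimed because, once the lifts of $e$ are deleted, each component of $T$ is a universal cover of a component of $G\setminus e$.

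Fix one lift $\tilde e$. The operator $M'\coloneqq M-B_{\tilde e}$ satisfies $\im M'\ge\im Z$ and does not connect the two sides of $\tilde e$. So the compression of $(M')^{-1}$ to the ends of $\tilde e$ is $\diag(1/\alpha,1/\beta)$ for some $\alpha,\beta\in\HH$. By the Schur complement formula, the compression of $M^{-1}$ is $(\diag(\alpha,\beta)+B)^{-1}$. Put $D\coloneqq(\alpha+s)(\beta+t)-\tau$. Then \eqref{eq:dlog} gives
\[
W_s=\frac{\beta+t}D,\qquad W_t=\frac{\alpha+s}D,\qquad W_\tau=-\frac1D,
\]
the last identity holding at $\tau=0$ by continuity. Comparing with \eqref{eq:grad}, we see that $N=\nabla W$ is the coefficient matrix of $N(\xi,\zeta)=(\alpha+\xi)(\beta+\zeta)/D$. This matrix is stable and has determinant zero. Hence \eqref{eq:key} holds for every $d$.
\end{proof}

\begin{remark}
The identity $\det N=0$ is a form of Aomoto's equations for the Green function of a tree \cite{Ao}. Proposition \ref{prop:key} says that the $d$-matching polynomial satisfies the same equations with an error of order $1/d$.
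\end{remark}

For $\boldsymbol\eta\in(0,\infty)^n$ and $e=uv$, define
\[
b_e(\boldsymbol\eta)\coloneqq\begin{cases}\log\big(1+1/(\eta_u\eta_v)\big)&\text{if }u\ne v,\\[2pt]\log\big(1+4/\eta_u^2\big)&\text{if }u=v.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $G$ be a finite multigraph, loops allowed, and let $F$ be a forest in $G$ containing all vertices. For every $d\ge1$ the polynomial $\mu_{d,G}$ is stable, and for all $\bz\in\HH^n$,
\[
\big|\log\mu_{d,G}(\bz)-d\,\phi_G(\bz)\big|\le2\sum_{e\in E(G)\setminus E(F)}b_e(\im\bz).
\]
In particular \eqref{eq:intro} holds.
\end{theorem}
\begin{proof}
Stability is part of Lemma \ref{lem:finite}. Put $\Delta_G\coloneqq\log\mu_{d,G}-d\phi_G$. For $\boldsymbol\eta\in(0,\infty)^n$, let $S_G(\boldsymbol\eta)$ be the supremum of $|\Delta_G(\bz)|$ over all $\bz$ with $\im z_v>\eta_v$ for every $v$. We claim that for every edge $e=uv$,
\begin{equation}\label{eq:step}
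S_G(\boldsymbol\eta)\le S_{G\setminus e}(\boldsymbol\eta)+2b_e(\boldsymbol\eta).
\end{equation}

Take such a point $\bz$. Put $(s,t)=(i\eta_u,i\eta_v)$ if $u\ne v$, and $s=t=i\eta_u/2$ if $u=v$. Then $\bz^0\coloneqq\bz-s\one_u-t\one_v$ lies in $\HH^n$. Apply Proposition \ref{prop:compare} to the potentials given by Lemmas \ref{lem:finite} and \ref{lem:tree} at $\bz^0$. We obtain a point $\bz'=\bz^0+s'\one_u+t'\one_v$ with $\im\bz'\ge\im\bz$ coordinatewise and
\[
|\Delta_G(\bz)-\Delta_{G\setminus e}(\bz')|\le2b_e(\boldsymbol\eta).
\]
This proves \eqref{eq:step}.

By \eqref{eq:forest} we have $S_F=0$. Deleting the edges outside $F$ one at a time gives $S_G(\boldsymbol\eta)\le2\sum_{e\notin E(F)}b_e(\boldsymbol\eta)$. Letting $\boldsymbol\eta$ increase to $\im\bz$ proves the inequality. Taking $F$ maximal gives \eqref{eq:intro}.
\end{proof}

The same argument applies when the variables within a fiber are different. For $\bx\in\HH^{nd}$, let $\bx^{[j]}\in\HH^{njd}$ be obtained by repeating each coordinate $j$ times within its fiber.

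\begin{theorem}\label{thm:full}
Let $\bx\in\HH^{nd}$ and $\eta_v\coloneqq\min_k\im x_{vk}$. The limit
\[
\phi_G(\bx)\coloneqq\lim_{j\to\infty}\frac1{jd}\log\mu_{jd,G}(\bx^{[j]})
\]
exists and agrees with the earlier definition when $\bx$ is constant on fibers. Moreover
\[
\big|\log\mu_{d,G}(\bx)-d\,\phi_G(\bx)\big|\le2\sum_{e\in E(G)}b_e(\boldsymbol\eta).
\]
\end{theorem}
\begin{proof}
For $j\le j'$ put
\[
\Delta_G(\bx)\coloneqq\log\mu_{jd,G}(\bx^{[j]})-\frac j{j'}\log\mu_{j'd,G}(\bx^{[j']}).
\]
This vanishes if $G$ has no edges. For each edge, Lemma \ref{lem:finite} supplies potentials of orders $jd$ and $j'd$, and both are potentials of order $jd$. So the proof of \eqref{eq:step} applies, with the supremum taken over all $\bx$ such that $\im x_{vk}>\eta_v$ for all $v$ and $k$. It follows that $|\Delta_G(\bx)|\le2\sum_eb_e(\boldsymbol\eta)$ for the $\boldsymbol\eta$ in the statement. Dividing by $jd$ shows that the sequence is Cauchy. Taking $j=1$ and $j'\to\infty$ gives the inequality. The agreement with the earlier definition follows from Theorem \ref{thm:main}.
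\end{proof}

\begin{example}\label{ex:sharp}
Let $G$ be a single loop, and write $z=\Phi+\Phi^{-1}$ with $|\Phi|>1$. Then $T=\mathbb Z$ and $\phi_G(z)=\log\Phi$. By Lemma \ref{lem:formula}, $\mu_{d,G}$ is a Chebyshev polynomial:
\[
\mu_{d,G}(z)=\sum_m(-1)^m\binom{d-m}mz^{d-2m}=\Phi^d\,\frac{1-\Phi^{-2d-2}}{1-\Phi^{-2}}.
\]
As $d\to\infty$, the left-hand side of \eqref{eq:intro} tends to $|\log(1-\Phi^{-2})|$. At $z=2+i\eta$ this is positive, asymptotic to $\frac12\log(1/\eta)$ as $\eta\to0$, and asymptotic to $\eta^{-2}$ as $\eta\to\infty$. For a disjoint union of $r$ loops it is multiplied by $r$. Hence, for all $r$ and all values of $\im z$, the bound \eqref{eq:intro} can be improved by at most an absolute constant factor.
\end{example}

\section{Zeros of $d$-matching polynomials}
Being stable with real coefficients, $\mu_{d,G}(z)$ is real-rooted. Let $\omega_d$ be the counting measure of its $nd$ zeros, and write $\nu=\nu_G$. Then \eqref{eq:intro} reads
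\begin{equation}\label{eq:pot}
\left|\int\log(z-\lambda)\,\dd(\omega_d-d\nu)(\lambda)\right|\le2r\log\left(1+\frac4{(\im z)^2}\right),\qquad z\in\HH.
\end{equation}
Because the error grows only logarithmically near the real axis, this determines the zeros almost individually.

\begin{theorem}\label{thm:zeros}
Let $G$ be a finite multigraph on $n$ vertices with cycle rank $r$, and let $d\ge1$.
\begin{enumerate}
\item For every $x\in\RR$ we have $|\omega_d(\{x\})-d\nu(\{x\})|\le4r$.
\item If $I$ is a compact interval disjoint from the spectrum of $A_T$, then $\omega_d(I)$ is bounded independently of $d$.
\item Let $x\in\RR$, $\varepsilon>0$ and $K\coloneqq1+\frac{4r}\pi\log(1+4nd/\varepsilon)$. Then
\[
d\nu[x+\varepsilon,\infty)-K\le\omega_d[x,\infty)\le d\nu[x-\varepsilon,\infty)+K.
\]
\item There is a constant $C_G$, depending only on $G$, such that
\[
\sup_{x\in\RR}\big|\omega_d[x,\infty)-d\nu[x,\infty)\big|\le C_G\log(d+1).
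\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take the real part in \eqref{eq:pot} at $z=x+i\eta$, divide by $|\log\eta|$, and let $\eta\to0$. The functions $\log|x+i\eta-\lambda|/\log\eta$ converge boundedly on compact sets to the indicator of $\lambda=x$. The right-hand side tends to $4r$.

(ii) Choose a smooth compactly supported $\varphi\ge0$ on $\CC$ that equals $1$ on $I$ and vanishes on the spectrum. Put $g(z)\coloneqq\int\log|z-\lambda|\,\dd(\omega_d-d\nu)(\lambda)$. Then
\[
\omega_d(I)\le\int\varphi\,\dd(\omega_d-d\nu)=\frac1{2\pi}\int_\CC g\,\nabla^2\varphi.
\]
By \eqref{eq:pot} and the symmetry $g(\bar z)=g(z)$, the function $|g|$ is bounded by a locally integrable function that does not depend on $d$.

(iii) Put $z=x-\varepsilon/2+i\varepsilon/(2nd)$ and $a(\lambda)\coloneqq\frac1\pi\arg(z-\lambda)$. Then
\begin{equation}\label{eq:smooth}
\one_{[x,\infty)}-\frac1{\pi nd}\le a\le\one_{[x-\varepsilon,\infty)}+\frac1{\pi nd}.
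\end{equation}
By \eqref{eq:pot}, $|\int a\,\dd(\omega_d-d\nu)|\le K-1$. Both $\omega_d$ and $d\nu$ have mass $nd$, so the upper bound follows. The lower bound follows by exchanging the two measures and replacing $x$ by $x+\varepsilon$.

(iv) We use the algebraicity of Green functions on $T$ (see \cite{Ao,ABS}), and recall the argument. For an edge $e$ of $G$ taken with either orientation, let $m_e(z)$ be the root entry of the resolvent of the branch of $T$ beyond a lift of $e$. Then
\[
m_e=z^{-1}\Big(1+m_e\sum_{e'}m_{e'}\Big),
\]
where $e'$ runs over the edges that continue $e$ without backtracking. At $z^{-1}=0$ and $m=0$, this polynomial system has the identity as its Jacobian. So the $m_e$ are algebraic, and hence so is
\[
R(z)\coloneqq\int\frac{\dd\nu(\lambda)}{z-\lambda}=\sum_v\Big(z-\sum_{e\text{ leaving }v}m_e\Big)^{-1}.
\]
Thus $R$ continues analytically across all but finitely many real points $x_0$, and has a Puiseux expansion at each of them. Since $|R(z)|\le n/\im z$, these expansions have the form $c/(z-x_0)+O(|z-x_0|^{\alpha-1})$ for some $\alpha\in(0,1]$. By Stieltjes inversion, $\nu$ has a finite set $X$ of atoms, and the restriction $\nu'$ of $\nu$ to $\RR\setminus X$ satisfies $\nu'(I)\le C|I|^\alpha$ for all intervals $I$.

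Let $\omega_d'$ be the restriction of $\omega_d$ to $\RR\setminus X$. By (i), the signed measures $\omega_d-d\nu$ and $\omega_d'-d\nu'$ differ by at most $4r|X|$ in total variation. So the argument for (iii), based on \eqref{eq:smooth}, applies to $\omega_d'$ and $d\nu'$ with $K+4r|X|$ in place of $K$. Therefore
\[
\big|\omega_d[x,\infty)-d\nu[x,\infty)\big|\le K+8r|X|+Cd\varepsilon^\alpha.
\]
Now take $\varepsilon=d^{-1/\alpha}$.
\end{proof}

\begin{remark}
If $\nu$ is not purely atomic, then $d\nu[x,\infty)$ takes half-integer values for all large $d$. The supremum in (iv) is then at least $1/2$. So (iv) is optimal apart from the logarithm. We do not know whether the logarithm can be removed.
\end{remark}

\section{Ramanujan coverings of graphs with loops}
Let $G$ be connected, let $\Gamma$ be a finite group, and let $\pi$ be a finite-dimensional complex representation of $\Gamma$. A \emph{$\Gamma$-labeling} $\gamma$ assigns an element of $\Gamma$ to each oriented edge, with inverse elements on opposite orientations. The matrix $A_{\gamma,\pi}$ has as its $(u,v)$ block the sum of $\pi(\gamma(e))$ over the oriented edges from $u$ to $v$. A loop contributes in both orientations. The labeling is \emph{one-sided Ramanujan} if every eigenvalue of $A_{\gamma,\pi}$ is at most $\rho(G)$.

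Following \cite{HPS}, we say that $(\Gamma,\pi)$ satisfies (P1) if the exterior powers $\bigwedge^m\pi$ for $0\le m\le\dim\pi$ are irreducible and pairwise non-isomorphic. It satisfies (P2) if $\pi(\Gamma)$ is generated by pseudo-reflections. Both conditions hold for the standard representation of $S_d$. In that case the eigenvalues of $A_{\gamma,\pi}$ are the \emph{new} eigenvalues of the corresponding $d$-covering, that is, those not inherited from $G$.

\begin{theorem}[Hall--Puder--Sawin \cite{HPS}]\label{thm:hps}
If $(\Gamma,\pi)$ satisfies {\rm(P1)} and {\rm(P2)}, then every connected loopless multigraph has a one-sided Ramanujan $\Gamma$-labeling.
\end{theorem}

Hall, Puder and Sawin conjectured that loops may be allowed, and they handled regular graphs with loops by subdividing edges. Real-rootedness of the single average $\mu_{d,G}$ does not by itself produce a good covering, and we have not found the irregular case in the literature. It suffices to add one step to their construction, which is to equalize the degrees with pendant edges.

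\begin{theorem}\label{thm:loops}
Theorem \ref{thm:hps} holds for every connected multigraph $G$, loops allowed. In particular, for every $d$ there is a $d$-covering of $G$ whose new eigenvalues are all at most $\rho(G)$.
\end{theorem}
\begin{proof}
We may assume that $\pi$ is unitary and that $G$ has an edge. Let $k$ be the maximum degree of $G$, with loops counted twice. Form $G'$ by subdividing every edge of $G$ once and attaching $k-\deg v$ pendant edges at each $v\in[n]$. Then $G'$ is connected, loopless and bipartite, with $[n]$ as one vertex class. Every vertex of that class has degree $k$.

Let $\gamma'$ be a labeling of $G'$. Multiplying the labels on the two halves of each subdivided edge gives a labeling $\gamma$ of $G$. A walk of length two in $G'$ that starts in $[n]$ either backtracks or traverses an oriented edge of $G$. Hence
\[
A_{\gamma',\pi}=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}\qquad\text{with}\qquad BB^*=kI+A_{\gamma,\pi}.
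\]
The universal cover of $G'$ arises from $T$ by the same construction. So the same identity holds there, and gives $\rho(G')^2=\|kI+A_T\|\le k+\rho(G)$. By Theorem \ref{thm:hps} we may choose $\gamma'$ such that $\|B\|=\lambda_{\max}(A_{\gamma',\pi})\le\rho(G')$. Then
\[
\lambda_{\max}(A_{\gamma,\pi})=\|B\|^2-k\le\rho(G).\qedhere
\]
\end{proof}

\end{document}
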